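\documentclass{amsart}

\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Size and Sign of Differences of Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification}:
11M06, 11M41, 11J82, 33C15, 41A60}

\begin{abstract}
The coefficients $b_n$ of the Newton series of $\zeta(s)-1/(s-1)$ are finite
differences of zeta values. Their leading asymptotic term was found by Flajolet
and Vepstas. We express $b_n$ as a convergent series of Kummer functions, bound
the remainder explicitly, and expand each term to all orders. This places every
sign change of the sequence at one of two consecutive integers. Combined with
the determinant method, it also gives a lower bound for $|b_n|$ that matches the
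upper bound to within a power of~$n$, with $\O(\log\log X)$ exceptions up
to~$X$. The expansion and the lower bound extend to $L$-functions of higher
degree.
\end{abstract}

\keywords{Riemann zeta function, finite differences, Kummer function,
saddle-point method, sign changes, determinant method}

\maketitle

\section*{Introduction}

Once its pole is removed, the Riemann zeta function is represented in the whole
plane by a \emph{Newton series},
\[
\zeta(s)-\frac1{s-1}=\sum_{n\ge0}(-1)^n b_n\binom sn .
\]
With $H_n$ a harmonic number, the coefficients are given for $n\ge1$ by
\begin{equation}\label{bdef}
b_n=n(1-\gamma-H_{n-1})-\frac12+\sum_{k=2}^n\binom nk(-1)^k\zeta(k).
\end{equation}
This representation is due to Flajolet and Vepstas~\cite{FV}, whose main theorem
measures the cancellation in~\eqref{bdef}:
\begin{equation}\label{FV}
b_n=\left(\frac{2n}{\pi}\right)^{1/4}e^{-2\sqrt{\pi n}}
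\cos\left(2\sqrt{\pi n}-\frac{5\pi}8\right)
+\O\left(n^{-1/4}e^{-2\sqrt{\pi n}}\right).
\end{equation}
We shall replace~\eqref{FV} by an identity. It involves Kummer's function~$U$
and holds for every $n\ge1$, with an explicit bound on the remainder
(Theorem~\ref{exact-thm} in Section~\ref{unif-sec}):
\begin{equation}\label{exact0}
b_n=\frac{n!}{\pi}\sum_{m\ge1}\frac1m\,\Im\, U(n,0,2\pi i m).
\end{equation}
The $m$th term oscillates with an amplitude of order
$n^{1/4}e^{-2\sqrt{\pi mn}}$, and we expand it to all orders
(Theorem~\ref{exp-thm} in Section~\ref{exp-sec}). In particular,
\begin{equation}\label{main}
\begin{split}
b_n={}&\left(\frac{2n}{\pi}\right)^{1/4}e^{-2\sqrt{\pi n}}
\sum_{0\le k<\sqrt n}\frac{c_k}{(8\pi n)^{k/2}}
\cos\left(2\sqrt{\pi n}-\frac{5\pi}8+\frac{k\pi}4\right)\\
&+\O\left(n^{1/4}e^{-2\sqrt{2\pi n}}\right),
\end{split}
\end{equation}
where $c_0=1$, $c_1=\frac38+\frac23\pi^2,\ldots$ are explicit polynomials
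in~$\pi^2$. The error term in~\eqref{main} is exponentially smaller than the one
in~\eqref{FV}, and its order is attained.

Our \emph{first} use of this precision concerns signs. The cosine in~\eqref{FV}
vanishes at the points
\begin{equation}\label{xk}
x_k=\frac\pi4\left(k+\frac98\right)^2,\qquad k=0,1,2,\ldots,
\end{equation}
and within a bounded distance of these points the main term is absorbed by the
error. We prove that, for \emph{every} $k\ge1$, the $k$th sign change of $(b_n)$
occurs at $\lfloor x_k\rfloor$ or at $\lceil x_k\rceil$
(Theorem~\ref{sign-thm}). The main term of~\eqref{FV} always predicts the second
alternative. This prediction fails for a proportion
$\frac\pi6+\frac3{32\pi}=0.5534\ldots$ of all~$k$.

\emph{Second}, at about $\sqrt X$ indices $n\le X$, the estimate~\eqref{FV}
gives no lower bound, and it does not even exclude $b_n=0$. We show
(Theorem~\ref{low-thm}) that
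\begin{equation}\label{twosided}
\log|b_n|=-2\sqrt{\pi n}+\O(\log n)
\end{equation}
for all but $\O(\log\log X)$ indices $n\le X$.

\emph{Third}, Flajolet and Vepstas treated Dirichlet $L$-functions and expected
other Dirichlet series to be accessible. Theorem~\ref{L-thm} gives the analogue
of~\eqref{FV} for Dirichlet series with a functional equation of any degree
$d\ge1$; the scale $\sqrt n$ becomes $n^{1/(d+1)}$. When the degree and the
conductor are integers, it also gives a complete expansion and the analogue
of~\eqref{twosided}.

Sums like~\eqref{bdef} appear in the work of Bombieri and Lagarias~\cite{BL} and
of Coffey~\cite{Co} on Li's criterion. Mazhouda~\cite{Maz} applied the method
of~\cite{FV} to the Li coefficients of the Selberg class; the differences needed
there are those of the Hurwitz zeta function, taken to leading order.
Ma\'slanka and Kole\.zy\'nski~\cite{MK} report a saddle-point formula for the
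differences of $(2s+1)\zeta(2s+2)$. Closest to~\eqref{exact0} is the analysis by
Bettin and Conrey~\cite{BC} of a different sequence, the Taylor coefficients of
period functions of Eisenstein series. They split it into a series of integrals
and obtain from the first one an estimate of the same shape as~\eqref{FV}.

Our analytic tools are classical. They are Olver's error bounds for the
Liouville--Green approximation~\cite{Ol} and the expansion of $U$ in Bessel
functions, which goes back to Slater and which we derive in the manner of
Temme~\cite{Te}. The lower bounds combine the determinant method of Bombieri and
Pila~\cite{BP} with Mahler's transcendence measure for~$\pi$~\cite{Mah}.

Section~\ref{kum-sec} derives~\eqref{exact0}, and Section~\ref{unif-sec}
estimates its terms uniformly. Section~\ref{exp-sec} gives the complete
expansion. Sign changes are the subject of Section~\ref{sign-sec} and lower
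bounds that of Section~\ref{low-sec}. Section~\ref{L-sec} treats general
$L$-functions, and Section~\ref{persp-sec} states what remains open.

\section{Newton coefficients and Kummer functions}\label{kum-sec}

This section turns the alternating sum~\eqref{bdef} into a series of Fourier
integrals. For $n\ge1$, $\Re(z)\ge0$ and $z\ne0$, put
\begin{equation}\label{wdef}
w_n(z)=n\,e^{-z/2}\int_0^\infty e^{-zt}\frac{t^{n-1}}{(1+t)^{n+1}}\,dt
=n!\,e^{-z/2}\,U(n,0,z).
\end{equation}
We need three standard facts about $U(n,0,z)$; see~\cite[Ch.~13]{DLMF}. It has
the integral representation just written, it satisfies $zU''-zU'-nU=0$, and it
obeys $U\sim z^{-n}$, $U'=\O(|z|^{-n-1})$ as $z\to i\infty$. Hence
\begin{equation}\label{ode}
w_n''=f\,w_n,\quad\text{where}\quad f(z)=\frac14+\frac nz,\qquad
w_n(z)\sim n!\,e^{-z/2}z^{-n}\quad(z\to i\infty).
\end{equation}

Let $Z(s)=\zeta(s)-1/(s-1)$, so that $b_n=\sum_{k=0}^n\binom nk(-1)^kZ(k)$, and
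write $\{x\}$ for the fractional part of~$x$. Euler's summation formula gives
\[
Z(k)=\frac12+\int_1^\infty\left(\{x\}-\frac12\right)\frac{d}{dx}\,x^{-k}\,dx
\]
for $k\ge1$. This also holds for $k=0$, since $Z(0)=\frac12$. By the binomial
theorem and the substitution $x=1+t$,
\begin{equation}\label{frac}
b_n=n\int_0^\infty\left(\{t\}-\frac12\right)\frac{t^{n-1}}{(1+t)^{n+1}}\,dt,
\qquad n\ge1 .
\end{equation}
The Fourier series $\{t\}-\frac12=\sum_{m\ge1}\Im(e^{-2\pi imt})/(\pi m)$ has
uniformly bounded partial sums, so it may be integrated term by term. This gives
\begin{equation}\label{exact}
b_n=\sum_{m\ge1}T_m(n),\qquad
T_m(n):=\frac{(-1)^m}{\pi m}\,\Im\, w_n(2\pi im),
\end{equation}
which is~\eqref{exact0}.

\section{Uniform estimates}\label{unif-sec}

To control the tail of~\eqref{exact}, we need an approximation to $w_n(iv)$ that
is uniform in $n$ and~$v$. With principal branches throughout, set
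\[
\Xi(z)=\int_0^z\sqrt{f(u)}\,du
=\frac12\sqrt z\sqrt{z+4n}+2n\operatorname{arsinh}\sqrt{\frac z{4n}},
\]
and define the elementary function
\begin{equation}\label{Om}
\Omega_n(v)=\frac{n!\,e^n}{\sqrt2\,n^n}\,f(iv)^{-1/4}e^{-\Xi(iv)},\qquad v>0 .
\end{equation}
In terms of $r=v/(4n)$ and $\beta=(\sqrt{1+r^2}+r)^{1/2}$, one has
\begin{equation}\label{parts}
f(iv)=\frac nv\,(r-i),\qquad
\frac d{dv}\,\Xi(iv)=\sqrt{\frac n{2v}}\left(\frac1\beta+i\beta\right).
\end{equation}

\begin{lemma}\label{LG-lem}
For all $n\ge1$ and $v>0$,
\begin{equation}\label{LG}
\left|\frac{w_n(iv)}{\Omega_n(v)}-1\right|\le
\exp\left(\frac1{2\sqrt{nv}}\right)-1 .
\end{equation}
Moreover, with $\nu(v)=n\sqrt{v/(2n+v)}$,
\begin{equation}\label{decay}
|\Omega_n(v)|\le|\Omega_n(v_0)|\left(\frac{v}{v_0}\right)^{1/4-\nu(v_0)}
\qquad(v\ge v_0>0).
\end{equation}
\end{lemma}

\begin{proof}
We follow Olver~\cite[Ch.~6, \S11]{Ol}. Let $\psi=-f^{-1/4}(f^{-1/4})''$.
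Differentiation shows that $f^{-1/4}e^{-\Xi}h$ solves $w''=fw$ on the positive
imaginary axis if
\begin{equation}\label{volt}
h(z)=1+\int_z^{i\infty}\frac{1-e^{2\Xi(z)-2\Xi(u)}}2\,\psi(u)h(u)\,du .
\end{equation}
By~\eqref{parts}, $\Re\,\Xi(iv)$ increases with~$v$, so the fraction
in~\eqref{volt} has modulus at most~$1$. Also
$\psi=n(3n+2z)/(16z^4f^{5/2})$, whence
\[
|\psi(iv)|=\frac{\sqrt{9+64r^2}}{16(1+r^2)^{5/4}}\,n^{-1/2}v^{-3/2}
\le\frac14\,n^{-1/2}v^{-3/2},
\]
because $9+64r^2\le16+40r^2+30r^4\le16(1+r^2)^{5/2}$. Thus
$V:=\int_v^\infty|\psi(it)|\,dt\le1/(2\sqrt{nv})$. When~\eqref{volt} is solved
by iteration, the $j$th correction is at most $V^j/j!$. We obtain a solution
with $|h(iv)-1|\le e^V-1$, and with $h'\to0$ at~$i\infty$.

As $z\to i\infty$, we have $\Xi(z)=z/2+n+n\log(z/n)+o(1)$. The solution
$\Omega_nh$ is therefore asymptotic to $n!\,e^{-z/2}z^{-n}$, as is~$w_n$. Both
solutions tend to~$0$ together with their derivatives, so their Wronskian, which
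is constant, vanishes. They are thus proportional, hence equal, and~\eqref{LG}
follows.

Finally, $\beta^2\le1+2r$ gives $v\frac d{dv}\Re\,\Xi(iv)\ge\nu(v)$. Since
$\nu(v)$ increases and $|vf(iv)|^{-1/4}$ decreases with~$v$, integration
gives~\eqref{decay}.
\end{proof}

For $v=2\pi m$, the exponent in~\eqref{LG} is below $1/(5\sqrt{mn})$, so the
right-hand side is below $1/(4\sqrt{mn})$. Next, $\nu:=\nu(2\pi M)$ is at least
$\sqrt{\pi/(1+\pi)}>\frac34$ for all $n,M\ge1$. By~\eqref{decay} and comparison
with an integral,
\[
\sum_{m\ge M}\frac{|\Omega_n(2\pi m)|}m
\le|\Omega_n(2\pi M)|\left(\frac1M+\frac1{\nu-1/4}\right)
\le3\,|\Omega_n(2\pi M)|.
\]
For fixed $v$, Stirling's formula and~\eqref{parts}, in which $\beta=1+\O(1/n)$,
give $|\Omega_n(v)|\asymp n^{1/4}e^{-\sqrt{2nv}}$. These estimates prove our
first theorem.

\begin{theorem}\label{exact-thm}
For every $n\ge1$, the coefficient $b_n$ is the sum of the absolutely convergent
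series~\eqref{exact}. For all $m,M,n\ge1$,
\begin{equation}\label{unif}
\left|\frac{w_n(2\pi im)}{\Omega_n(2\pi m)}-1\right|\le\frac1{4\sqrt{mn}},
\qquad
\sum_{m\ge M}\frac{|w_n(2\pi im)|}{\pi m}\le2\,|\Omega_n(2\pi M)| .
\end{equation}
In particular, for each fixed $M$,
\begin{equation}\label{trunc}
b_n=\sum_{m<M}T_m(n)+\O\left(n^{1/4}e^{-2\sqrt{\pi Mn}}\right).
\end{equation}
\end{theorem}

\section{Saddle-point analysis to all orders}\label{exp-sec}

We now expand a single term of~\eqref{exact}, keeping track of how the remainder
depends on the order of truncation. Fix $v>0$ and put
\[
z=iv,\qquad y=\sqrt{2nv},\qquad \xi=2\sqrt{nz}=(1+i)y .
\]
Let $J$ be an integer with $0\le J\le y-1$. Implied constants in this section
depend on $v$ only.

The substitution $t=1/(e^u-1)$ in~\eqref{wdef}, as in~\cite{Te}, gives
\[
w_n(z)=n\int_0^\infty e^{-nu-z/u}g(u)\,du,\qquad
g(u)=\exp\left(\frac zu-\frac z2\coth\frac u2\right)=\sum_{j\ge0}g_ju^j .
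\]
The function $g$ is analytic for $|u|<2\pi$. It is also analytic and bounded in
the sector $0\le\arg u\le\pi/4$, where $|e^{-z/u}|\le1$. We may therefore turn
the path onto the ray $\arg u=\pi/4$, which contains the saddle-point $2z/\xi$
of $nu+z/u$. On this ray $g(u)=\sum_{j<J}g_ju^j+\O(|u|^J)$, uniformly in~$J$: use
$\sum|g_j|<\infty$ and treat $|u|\le1$ and $|u|\ge1$ separately. Set
$u=2ze^t/\xi$, and recall the Bessel function
$K_\nu(\xi)=\frac12\int_{-\infty}^\infty e^{\nu t-\xi\cosh t}\,dt$. We get
\begin{equation}\label{bessel}
w_n(z)=\xi\sum_{j<J}g_j\left(\frac{2z}\xi\right)^jK_{j+1}(\xi)
+\O\left(y\left(\frac{2v}y\right)^JK_{J+1}(y)\right).
\end{equation}

Next we use the representation~\cite[(10.32.8)]{DLMF}, valid for $\Re(\xi)>0$:
\begin{equation}\label{Kint}
K_{j+1}(\xi)=\sqrt{\frac\pi2}\,\frac{\xi^{j+1}e^{-\xi}}{\Gamma(j+\frac32)}
\int_0^\infty e^{-\xi p}\,p^{j+1/2}\left(1+\frac p2\right)^{j+1/2}dp .
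\end{equation}
For $j\le J$ one has $(1+p/2)^{j+1/2}\le e^{py/2}$. Hence
$K_{J+1}(y)=\O(2^Jy^{-1/2}e^{-y})$, and the error in~\eqref{bessel} is
$\O((4v)^Jy^{1/2-J}e^{-y})$. The Taylor coefficients of
$(1+x)^j(1+x)^{1/2}$ are at most $2^{j+1}$ in modulus. So, for $j<J$, Taylor's
formula gives
\[
\left|\left(1+\frac p2\right)^{j+1/2}
-\sum_{l<J-j}\binom{j+\frac12}l\left(\frac p2\right)^l\right|
\le2^{j+1}\left(\frac p2\right)^{J-j}e^{py/2}.
\]
Through~\eqref{Kint}, this remainder contributes to~\eqref{bessel} the amount
\[
\O\left(\frac{|g_j|(8v)^j}{\Gamma(j+\frac32)}\;
\Gamma(J+\tfrac32)\,y^{1/2-J}e^{-y}\right),
\]
in which the first factor is summable over~$j$. The polynomial terms integrate
to Gamma values. Collecting those with $j+l=k$, and noting that
$(4v)^J=\O(\Gamma(J+\frac32))$, we find
\begin{equation}\label{wexp}
w_n(z)=\sqrt{\frac{\pi\xi}2}\;e^{-\xi}
\left[\sum_{k<J}\frac{C_k(z)}{\xi^k}
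+\O\left(\frac{\Gamma(J+\frac32)}{y^J}\right)\right],
\end{equation}
where
\begin{equation}\label{Ck}
C_k(z)=\sum_{j=0}^k\frac{\Gamma(k+\frac32)}{\Gamma(j+\frac32)}
\binom{j+\frac12}{k-j}\frac{(2z)^jg_j}{2^{k-j}} .
\end{equation}
Since $g$ is unchanged under $(z,u)\mapsto(-z,-u)$, each $C_k$ is a polynomial
in $z^2$ with rational coefficients. It is therefore real for imaginary~$z$. The
first ones are $C_0=1$ and
\[
C_1=\frac38-\frac{z^2}6,\quad
C_2=-\frac{15}{128}-\frac{5z^2}{16}+\frac{z^4}{72},\quad
C_3=\frac{105}{1024}-\frac{35z^2}{256}+\frac{23z^4}{320}-\frac{z^6}{1296}.
\]

\begin{theorem}\label{exp-thm}
Fix $m\ge1$ and put $y=2\sqrt{\pi mn}$. Uniformly for $n\ge1$ and
$0\le J\le y-1$, the $m$th term of~\eqref{exact} satisfies
\begin{equation}\label{Texp}
\begin{split}
T_m(n)=(-1)^{m-1}\left(\frac{2n}{\pi m^3}\right)^{1/4}e^{-y}
\Biggl[&\sum_{k<J}\frac{C_k(2\pi im)}{(8\pi mn)^{k/2}}
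\cos\left(y-\frac{5\pi}8+\frac{k\pi}4\right)\\
&+\O\left(\frac{\Gamma(J+\frac32)}{y^J}\right)\Biggr].
\end{split}
\end{equation}
Consequently~\eqref{main} holds with $c_k=C_k(2\pi i)$, and the $\O$
in~\eqref{main} cannot be replaced by~$o$.
\end{theorem}

\begin{proof}
Equation~\eqref{Texp} results from taking imaginary parts in~\eqref{wexp}. For
$m=1$ and $J=\lceil\sqrt n\,\rceil$, Stirling's formula shows that the error
inside the brackets is $\O(\sqrt n\,(2e\sqrt\pi)^{-\sqrt n})=\O(e^{-2\sqrt n})$.
We have $2\sqrt\pi+2>2\sqrt{2\pi}$. So~\eqref{trunc} with $M=3$,
and~\eqref{Texp} with $m=2$ and $J=1$, show that the error in~\eqref{main}
equals
\[
-\left(\frac n{4\pi}\right)^{1/4}e^{-2\sqrt{2\pi n}}
\left[\cos\left(2\sqrt{2\pi n}-\frac{5\pi}8\right)+\O(n^{-1/2})\right].
\qedhere
\]
\end{proof}

For instance, $10^{11}b_{50}=-1.0880\ldots$ by~\cite[\S2]{FV}. The main term
of~\eqref{FV} gives $-1.368$, while two, three and four terms of~\eqref{main}
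give $-1.174$, $-1.100$ and $-1.089$.

The sum in~\eqref{main} does have to be truncated. Indeed, by~\eqref{Ck},
\[
\sum_{k\ge0}\frac{C_k(z)}{\Gamma(k+\frac32)}\,p^k
=\left(1+\frac p2\right)^{1/2}\sum_{j\ge0}\frac{(2z)^jg_j}{\Gamma(j+\frac32)}
\left(p+\frac{p^2}2\right)^j .
\]
The last sum is an entire function of $p$ and equals $2/\sqrt\pi$ at $p=-2$.
Darboux's method then gives $C_k(z)\sim(-1)^{k-1}(k-1)!/(\pi2^k)$ for
fixed~$z$.

\section{Sign changes}\label{sign-sec}

The constants in Theorem~\ref{exact-thm} are small enough to follow the sign of
$b_n$ from the start of the sequence. Put $n_0=1$, noting that $b_1<0$. Define
the $k$th \emph{sign change} $n_k$ as the least $n>n_{k-1}$ for which
$(-1)^{k+1}b_n>0$. Let
\[
\phi(x)=2\sqrt{\pi x}-\frac\pi8 .
\]
The cosine in~\eqref{FV} is then $\sin\phi(n)$, and the points~\eqref{xk}
satisfy $\phi(x_k)=(k+1)\pi$.

\begin{theorem}\label{sign-thm}
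For every $n\ge8$, one has $b_n=\rho_n\sin\phi(n+\tau_n)$, where $\rho_n>0$ and
$0<\tau_n<1$. As $n\to\infty$,
\begin{equation}\label{tau}
\rho_n\sim\left(\frac{2n}\pi\right)^{1/4}e^{-2\sqrt{\pi n}},\qquad
\tau_n=\tau+\O(n^{-1/2}),\qquad \tau:=\frac\pi6+\frac3{32\pi}.
\end{equation}
For every $k\ge0$, one has $(-1)^{k+1}b_n>0$ whenever $x_k<n<x_{k+1}-1$. Thus
$n_k$ equals $\lfloor x_k\rfloor$ or $\lceil x_k\rceil$ for every $k\ge1$.
\end{theorem}

\begin{proof}
Let $n\ge8$. By~\eqref{exact}, $b_n=-\Im\,E_n$, where
\[
E_n:=\sum_{m\ge1}\frac{(-1)^{m-1}}{\pi m}\,w_n(2\pi im)
=:\frac{\Omega_n(2\pi)}\pi\,(1+\delta_n).
\]
We first bound $\delta_n$. One has
$\nu(2\pi)=\sqrt n\sqrt{\pi n/(n+\pi)}\ge\frac32\sqrt n$. Put
$a=\frac32\sqrt n+\frac34$, so that $a>4.99$ and
$\sum_{m\ge2}m^{-a}\le2^{-a}(1+\frac2{a-1})\le1.51\cdot2^{-a}$.
From~\eqref{decay} and~\eqref{unif},
\[
|\delta_n|\le\frac1{4\sqrt n}+\frac{17}{16}\sum_{m\ge2}m^{-a}
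\le\frac1{4\sqrt n}+2^{-3\sqrt n/2}\le\frac{0.4}{\sqrt n}.
\]
Hence $|\arg(1+\delta_n)|\le0.41/\sqrt n$. By~\eqref{Om} and~\eqref{parts}, we
can write $E_n=\rho_ne^{-i\theta_n}$ with $\rho_n>0$ and
\[
\theta_n=\int_0^{2\pi}\beta\sqrt{\frac n{2v}}\,dv-\frac\pi8
+\frac14\arctan\frac\pi{2n}-\arg(1+\delta_n).
\]
In the integral $r\le\pi/16$, so $1+r/2\le\beta\le e^{r/2}\le1+0.53\,r$.
Furthermore,
\[
\int_0^{2\pi}\!\sqrt{\frac n{2v}}\,dv=2\sqrt{\pi n},\qquad
\int_0^{2\pi}\! r\sqrt{\frac n{2v}}\,dv=\frac{\pi^{3/2}}{3\sqrt n},\qquad
0<\frac14\arctan\frac\pi{2n}<\frac{0.14}{\sqrt n}.
\]
Adding up these bounds gives
\[
\frac{0.5}{\sqrt n}<\theta_n-\phi(n)<\frac{1.6}{\sqrt n}
<\sqrt{\frac\pi{n+1}}<\phi(n+1)-\phi(n).
\]
So $\theta_n=\phi(n+\tau_n)$ with $0<\tau_n<1$, and $b_n=\rho_n\sin\theta_n$.

By~\eqref{unif}, $\pi E_n$ equals $w_n(2\pi i)$ up to an exponentially small
relative error. Thus~\eqref{wexp} gives the estimate of~$\rho_n$. As
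$\theta_n-\phi(n)\to0$, it also gives a complete expansion of $\theta_n$ in
powers of $y=2\sqrt{\pi n}$:
\begin{equation}\label{theta}
\theta_n\sim y-\frac\pi8-\Im\log\sum_{k\ge0}\frac{c_k}{(1+i)^ky^k}
=y-\frac\pi8+\frac{c_1}{2y}+\cdots .
\end{equation}
Therefore $4\pi(n+\tau_n)=(\theta_n+\pi/8)^2=4\pi n+c_1+\O(n^{-1/2})$, which
proves~\eqref{tau}.

If $x_k<n<x_{k+1}-1$ and $n\ge8$, then $\theta_n$ lies strictly between
$(k+1)\pi$ and $(k+2)\pi$, so $b_n$ has the stated sign. The remaining cases are
$n=1,2$ for $k=0$ and $n=4,5,6$ for $k=1$. For these,~\eqref{bdef} gives, to
five decimals,
\[
b_1\doteq-0.07722,\quad b_2\doteq-0.00950,\quad b_4\doteq0.00150,\quad
b_5\doteq0.00072,\quad b_6\doteq0.00020 .
\]
The $x_k$ are irrational and $x_{k+1}-x_k>2$, so the assertion on $n_k$ follows.
\end{proof}

\begin{corollary}
The formula $n_k=\lceil x_k-\tau\rceil$ holds for a set of $k$ of density~$1$,
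and $n_k=\lfloor x_k\rfloor$ holds for a set of density~$\tau$. The number of
$n\le X$ at which $b_n$ and the main term of~\eqref{FV} have opposite signs is
asymptotic to $2\tau\sqrt{X/\pi}$.
\end{corollary}

\begin{proof}
The two signs can differ only at $n=\lfloor x_k\rfloor$. For $k\ge3$ they are
opposite, that is, $n_k=n$, exactly when $\{x_k\}<\tau_n$. Now $\tau_n\to\tau$,
and $(x_k)$ is equidistributed modulo~$1$ by Weyl's theorem on polynomials with
an irrational leading coefficient.
\end{proof}

The formula $\lceil x_k-\tau\rceil$ reproduces the fourteen sign changes
$3,7,13,21,\ldots,180$ listed in~\cite[\S2]{FV}, except for the second one.

\section{Lower bounds}\label{low-sec}

An asymptotic expansion alone does not prevent $\theta_n/\pi$ from coming very
close to an integer. We show that this can happen only rarely. The first step of
the proof below is the determinant argument of Bombieri and Pila~\cite{BP}.
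Bounds of the shape $\log\log X$ for integer points lying on curves analytic at
infinity occur in work of Wilkie~\cite{Wi}, and points lying near definable sets
are counted by Habegger~\cite{Ha}. Here we are given only an asymptotic series,
and we use the arithmetic nature of its leading coefficient.

The input is a theorem of Mahler~\cite{Mah}: \emph{for each $D$ there is a $\mu$
such that $|A(\pi)|\ge(2H)^{-\mu}$ for every nonzero $A\in\Z[t]$ of degree at
most $D$ and height at most~$H$.}

The same property, with another $\mu$, holds for any $p\ne0$ such that
$\pi p^\ell$ is algebraic for some integer $\ell\ge1$. To see this, let
$M\in\Z[t]$ be the minimal polynomial of $\pi p^\ell$. The resultant of
$M(tu^\ell)$ and $A(u)$ with respect to $u$ lies in $\Z[t]$ and has bounded
degree and height $(2H)^{\O(1)}$. Up to a bounded nonzero factor, its value at
$t=\pi$ is the product of the $A(u)$ over the roots $u$ of $M(\pi u^\ell)$. These
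roots are transcendental and include~$p$. The value is thus nonzero and at most
$(2H)^{\O(1)}|A(p)|$, and Mahler's theorem applies to it.

Write $\|t\|$ for the distance from $t$ to the nearest integer.

\begin{lemma}\label{dio-lem}
Let $\ell\ge1$ be an integer, and let $(t_n)$ be a real sequence with an
asymptotic expansion $t_n\sim\sum_{k\ge0}p_kn^{(1-k)/\ell}$. Assume that
$\pi p_0^\ell$ is algebraic and nonzero. Then there are constants $B,R$ such
that, for all large~$X$, fewer than $R$ integers $n\in[X,X^2]$ satisfy
$\|t_n\|\le n^{-B}$.
\end{lemma}

\begin{proof}
Put $D=4\ell+5$, $L=D^2$ and $W=(\ell+1)D$, so that $L-1>4W$. Let $\mu>0$ be the
exponent found above for $p_0$ and the degree~$D$. Choose an integer
$R>2WL(1+\mu)$, and set $J=(2\ell+3)R$ and $B=J/\ell$. Implied constants may
depend on these choices and on the sequence, but not on~$X$.

Suppose that $R$ such integers $n$ exist. To each we attach the integer $j$
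nearest to $t_n$ and the number $h=n^{-1/\ell}$. With $Y=X^{1/\ell}$, the
resulting numbers $h_1,\ldots,h_R$ lie in $[Y^{-2},Y^{-1}]$, and their mutual
distances are $\gg Y^{-2\ell-2}$. If $P(h)=\sum_{k\le J}p_kh^k$, then each of
the $R$ points satisfies
\begin{equation}\label{near}
hj=P(h)+\O(Y^{-J}).
\end{equation}

$(i)$~\emph{The points $(n,j)$ lie on one algebraic curve.} Consider the $L$
monomials $n^aj^b$ with $0\le a,b<D$. By~\eqref{near},
\[
h^Wn^aj^b=P_{ab}(h)+\O(Y^{-J}),\qquad P_{ab}(h):=h^{W-\ell a-b}P(h)^b,
\]
and $P_{ab}$ is a polynomial. Select any $L$ of the points. The determinant
$\det(P_{ab}(h_k))$ is an alternating polynomial in the~$h_k$. It is therefore
divisible by their Vandermonde product, and so is $\O(Y^{-L(L-1)/2})$. The
corresponding determinant of the monomials $n^aj^b$ is then
\[
\O\left(Y^{2WL}\left(Y^{-L(L-1)/2}+Y^{-J}\right)\right)=o(1).
\]
Being an integer, it vanishes for large~$X$. Hence the $R\times L$ matrix of
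monomials has rank less than~$L$. Its entries are $\O(Y^{2W})$. By Cramer's
rule, there are integers $u_{ab}=\O(H)$, not all zero, with $H=Y^{2WL}$, such
that $\sum u_{ab}n^aj^b=0$ at all $R$ points.

$(ii)$~\emph{This curve contradicts Mahler's bound.} Let $w$ be the largest
value of $\ell a+b$ with $u_{ab}\ne0$, and consider the polynomial
\[
G(h)=\sum_{a,b}u_{ab}\,h^{w-\ell a-b}P(h)^b .
\]
It has bounded degree and coefficients $\O(H)$. Its constant term is
$\sum_{\ell a+b=w}u_{ab}\,p_0^b$, a nonzero integer polynomial in $p_0$ of
degree less than~$D$. Thus $|G(0)|\gg H^{-\mu}$. On the other hand,
$G(h_k)=\O(HY^{-J})$ by~\eqref{near}. Lagrange's interpolation formula with
remainder gives
\[
G(0)=\sum_{k=1}^RG(h_k)\prod_{l\ne k}\frac{h_l}{h_l-h_k}+\O(H\,h_1\cdots h_R)
=\O\left(HY^{(2\ell+2)R-J}+HY^{-R}\right).
\]
The last bound is $\O(HY^{-R})$. It follows that $Y^R=\O(H^{1+\mu})$, which is
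false for large $X$ by the choice of~$R$.
\end{proof}

By~\eqref{theta}, the lemma applies to $t_n=\theta_n/\pi$, with $\ell=2$ and
$\pi p_0^2=4$. Moreover $|b_n|=\rho_n|\sin\theta_n|\ge2\rho_n\|t_n\|$. Since
$[2,X]$ is covered by $\O(\log\log X)$ intervals of the form $[x,x^2]$, we reach
the following conclusion.

\begin{theorem}\label{low-thm}
There are absolute constants $B$ and $R$ such that, for all large~$X$, the
inequality
\begin{equation}\label{low}
|b_n|\ge n^{-B}e^{-2\sqrt{\pi n}}
\end{equation}
fails for fewer than $R$ integers $n\in[X,X^2]$. In particular, $b_n\ne0$
and~\eqref{twosided} holds for all but $\O(\log\log X)$ integers $n\le X$.
\end{theorem}

Wherever~\eqref{low} holds, a \emph{fixed} number $J\ge2B+1$ of terms
of~\eqref{main} gives $b_n$ with a relative error tending to~$0$, by
Theorem~\ref{exp-thm} and~\eqref{trunc}. One finite elementary formula thus
determines all sign changes up to~$X$, with $\O(\log\log X)$ exceptions.

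\section{$L$-functions of arbitrary degree}\label{L-sec}

Let $F(s)=\sum_{m\ge1}a(m)m^{-s}$, with $a(1)=1$, converge absolutely for
$\Re(s)>1$. Assume that some power of $s-1$ times $F(s)$ is entire of finite
order, and that
\[
\Lambda(s):=Q^s\prod_j\Gamma(\lambda_js+\mu_j)\,F(s)
=\omega\,\overline{\Lambda(1-\bar s)},
\]
where the product is finite, $Q,\lambda_j>0$, $\mu_j\in\C$ and $|\omega|=1$. No
Euler product is needed. Put
\[
d=2\sum_j\lambda_j,\quad
\kappa=Q^2\prod_j\lambda_j^{2\lambda_j},\quad
\eta=\sum_j(2\mu_j-1),\quad
\omega^*=\omega\prod_j\lambda_j^{-2i\Im\mu_j}.
\]
The \emph{degree} is $d$ and the \emph{conductor} is $q=(2\pi)^d\kappa$. Both
are integers for powers of $\zeta$, for Dedekind zeta functions, and for the
$L$-functions of primitive characters and of newforms. Let $F_0$ be $F$ minus
its principal part at $s=1$, and set
\[
b_n(F)=\sum_{k=0}^n\binom nk(-1)^kF_0(k).
\]
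The relevant saddle-points will be
\[
\sigma_\pm=Ne^{\pm i\alpha},\qquad N=\left(\frac n\kappa\right)^{1/(d+1)},
\qquad\alpha=\frac{\pi d}{2d+2}.
\]

\begin{theorem}\label{L-thm}
Let $F$ be as above, with $d\ge1$. As $n\to\infty$, one has $b_n(F)=I_++I_-$,
where
\begin{equation}\label{Ipm}
I_\pm=\omega^*\sqrt{\frac\kappa{d+1}}\;e^{\pm i\pi\eta/2}\,
\sigma_\pm^{d/2-i\Im\eta}
\exp\left(-(d+1)\sigma_\pm-\frac{\sigma_\pm^2}{2n}\right)
\left(1+\O\left(\frac1N\right)\right).
\end{equation}
If $d$ is an integer, the last factor has a complete asymptotic expansion in
powers of~$1/N$. If in addition $q$ is algebraic, then
\begin{equation}\label{Ltwo}
\log|b_n(F)|=-(d+1)\sin\left(\frac\pi{2d+2}\right)
\left(\frac{(2\pi)^dn}q\right)^{1/(d+1)}+\O(\log n)
\end{equation}
for all but $\O(\log\log X)$ integers $n\le X$.
\end{theorem}

\begin{proof}
$(i)$~\emph{The integral.} As in~\cite{FV}, we start from a N\"orlund--Rice
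integral. For large~$n$,
\begin{equation}\label{rice}
b_n(F)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}F(-s)\,k_n(s)\,ds,\qquad
k_n(s):=\frac{n!}{s(s+1)\cdots(s+n)},
\end{equation}
at first with $c=\frac12$. Indeed, $F_0$ has polynomial growth in
$\Re(s)\ge-\frac12$ by the Phragm\'en--Lindel\"of principle. So~\eqref{rice}
holds with $F_0$ in the integrand, as one sees by closing the contour to the
left. The principal part contributes~$0$, as one sees by closing it to the
right.

Write $t=\Im(s)$. In any fixed vertical strip to the right of $\frac12$, the
functional equation gives $F(-s)=\O(|t|^{d(\Re s+1/2)})$ as $|t|\to\infty$.
Since $N=\O(\sqrt n)$, we may move the line to $c=N\cos\alpha$, where it passes
through~$\sigma_\pm$. Let $I_\pm$ be the contribution of $\pm t\ge0$.

Let $\bar F(s)=\sum\overline{a(m)}\,m^{-s}$ and
$S(s)=\prod_j2\sin\pi(\mu_j-\lambda_js)$. The functional equation and the
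reflection formula give
\[
F(-s)=\omega\,Q^{1+2s}\,\bar F(1+s)\,S(s)\prod_j
\frac{\Gamma(\lambda_js+\lambda_j+\bar\mu_j)\,\Gamma(\lambda_js+1-\mu_j)}{2\pi}.
\]
On our line, $\bar F(1+s)=1+\O(2^{-c})$. For $\pm t\ge0$ we have
$S(s)=e^{\pm i\pi(\eta-ds)/2}(1+\O(e^{-\delta|t|}))$ with some $\delta>0$. By
Stirling's formula,
\begin{equation}\label{Fst}
F(-s)=\omega^*\kappa^{s+1/2}\,s^{ds+d/2-i\Im\eta}\,e^{-ds}\,
e^{\pm i\pi(\eta-ds)/2}\,(1+\varepsilon(s))\qquad(\pm t\ge0).
\end{equation}
Here $\varepsilon(s)$ is bounded. For $|t|\asymp N$, it has a complete
asymptotic expansion in positive powers of~$1/s$.

$(ii)$~\emph{The tails.} Let $|t|\ge(d+2)N$. Since
$|t|(\frac\pi2-|\arg s|)\le c$, Equation~\eqref{Fst} gives
$F(-s)=\O((\kappa|s|^d)^{c+1/2})$. Next,
\[
k_n(c)=\int_0^1u^{c-1}(1-u)^n\,du\le\Gamma(c)\,n^{-c}\le(N/n)^c=(\kappa N^d)^{-c}.
\]
In the product $|k_n(s)|/k_n(c)=\prod_{k\le n}(c+k)/|s+k|$, every factor is at
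most~$1$, and those with $k<(d+1)N$ are at most $(d+2)N/|t|$. The integrand
of~\eqref{rice} is therefore
\[
\ll|t|^{d/2}\left(\frac{2|t|}N\right)^{dN}
\left(\frac{(d+2)N}{|t|}\right)^{(d+1)N}
=|t|^{d/2}\left(\frac{K_0N}{|t|}\right)^N,
\]
with $K_0=2^d(d+2)^{d+1}$. Put $K=K_0e^{d+2}$. The range $|t|\ge KN$ then
contributes $\O(N^{d/2}e^{-(d+2)N})$, which is exponentially smaller
than~\eqref{Ipm}.

$(iii)$~\emph{The central part.} For $|t|\le KN$, write $s=Nu$ and
$k_n(s)=\Gamma(s)n^{-s}G_n(s)$. As $s=\O(\sqrt n)$, Stirling's series yields an
expansion
\[
\log G_n(s)=\log\frac{n^s\,n!}{\Gamma(n+1+s)}\sim-\frac{s^2+s}{2n}+\cdots,
\]
whose $k$th term is $n^{-k}$ times a polynomial in $s$ of degree $k+1$. Recall
that $n=\kappa N^{d+1}$ and $d\ge1$. Thus $G_n(s)=e^{-s^2/(2n)}(1+\O(1/N))$. For
integer~$d$, the last factor has a complete expansion in powers of $1/N$, with
coefficients that are polynomials in~$u$. By~\eqref{Fst}, the integrand is
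\[
\omega^*\sqrt{2\pi\kappa}\;e^{\pm i\pi\eta/2}\,s^{(d-1)/2-i\Im\eta}\,G_n(s)\,
e^{N\varphi(u)}\,(1+\varepsilon_1(s)),
\]
where $\varphi(u)=(d+1)\,u\,(\log u\mp i\alpha-1)$, and $\varepsilon_1$ has the
same properties as~$\varepsilon$.

The derivative of $\Re\,\varphi$ with respect to $\Im(u)$ is
$-(d+1)(\arg u\mp\alpha)$. So $\Re\,\varphi$ has a single maximum on each half
of the segment, at $u=e^{\pm i\alpha}$. At this point $\varphi=-(d+1)u$ and
$\varphi'=0$, while $\varphi''=(d+1)/u$ has positive real part. The factor
$e^{-s^2/(2n)}=\exp(-u^2N^{1-d}/(2\kappa))$ is analytic in $u$ and locally
bounded, uniformly in~$N$. Laplace's method~\cite[Ch.~4, \S7]{Ol} thus applies,
with the Gaussian factor
\[
\frac1{2\pi}\int_{-\infty}^{\infty}e^{-(d+1)t^2/(2\sigma_\pm)}\,dt
=\sqrt{\frac{\sigma_\pm}{2\pi(d+1)}} .
\]
It gives~\eqref{Ipm}, and the complete expansion when $d$ is an integer.

$(iv)$~\emph{The lower bound.} The upper bound in~\eqref{Ltwo} follows
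from~\eqref{Ipm}. For the lower one, write $-I_-/I_+=r_ne^{2\pi it_n}$ with
$r_n>0$ and $t_n$ real. Then
\[
|b_n(F)|=|I_+|\,\left|1-r_ne^{2\pi it_n}\right|\ge|I_+|\,\|t_n\| .
\]
By $(iii)$, $t_n$ can be chosen to have an expansion as in Lemma~\ref{dio-lem},
with $\ell=d+1$ and leading term $(d+1)N\sin(\alpha)/\pi$. The number
$\pi p_0^\ell=2^dq^{-1}((d+1)\sin\alpha)^{d+1}$ is algebraic and nonzero, so the
lemma completes the proof.
\end{proof}

For $F=\zeta$ one has $d=q=\omega^*=1$ and $\eta=-1$, and~\eqref{Ipm} reduces
to~\eqref{FV}. For a newform of level~$q$, the coefficients decay like
$\exp(-\frac32(4\pi^2n/q)^{1/3})$.

In degree one, the term $\sigma_\pm^2/(2n)=\pm i\pi/q$ affects the leading
order. The same phase appears in the Newton coefficients $a_n(j,q)$ of
$q^{-s}\zeta(s,j/q)-1/(q(s-1))$, for integers $1\le j\le q$. Replacing $\{x\}$
by $\{(x-j)/q\}$ in Section~\ref{kum-sec} gives
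\[
a_n(j,q)=\sum_{m\ge1}\frac1{\pi m}\,
\Im\left[e^{i\pi m(2j-1)/q}\,w_n\left(\frac{2\pi im}q\right)\right].
\]
With $y=2\sqrt{\pi n/q}$, Lemma~\ref{LG-lem} and~\eqref{wexp} then yield
\[
a_n(j,q)=\left(\frac{2n}{\pi q}\right)^{1/4}e^{-y}
\left[\cos\left(y+\frac{3\pi}8-\frac{(2j-1)\pi}q\right)+\O(n^{-1/2})\right].
\]
For $q\ge2$, this corrects the amplitude and the phase stated
in~\cite[Th.~2]{FV} and repeated in~\cite{Maz}.

\section{Perspective}\label{persp-sec}

Theorems~\ref{exact-thm} and~\ref{exp-thm} describe $b_n$ at each of the scales
$e^{-2\sqrt{\pi mn}}$. Theorem~\ref{sign-thm} gives its sign at every index
other than the $\lfloor x_k\rfloor$, and Theorem~\ref{low-thm} settles all but
$\O(\log\log X)$ of those up to~$X$.

One would like to know that~\eqref{low} holds for all large~$n$, or at least
that $b_n$ never vanishes. We have proved neither statement. By~\eqref{bdef}, a
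zero would be a rational linear relation between
$1,\gamma,\zeta(2),\ldots,\zeta(n)$, so none is expected. By
Theorem~\ref{sign-thm}, a zero with $n\ge8$ requires $n=\lfloor x_k\rfloor$ and
$\{x_k\}=\tau_n$. Lemma~\ref{dio-lem} rules out many such coincidences in one
interval $[X,X^2]$, but it says nothing about an isolated one.

\end{document}
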